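\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Off}{\operatorname{Off}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The $k^2\log p$ Barrier for Noiseless Sparse Phase Retrieval\\
at Every Level of the Sum-of-Squares Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-sparse signal $x\in\R^p$ is determined by order $k\log p$ Gaussian
intensity measurements, while the standard efficient algorithms ask for order
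$k^2\log p$. Cai, Li and Ma asked whether this gap is unavoidable. We prove
unconditionally that it is unavoidable for the sum-of-squares hierarchy, even
without noise. For every $d\ge2$, put $\kappa=d^{-C}$, where $C$ is an absolute
constant. If $\log p\le k\le p^{\kappa}$ and $m\le\kappa k^2\log p$, then with
high probability the relaxation of degree $2d$ has a solution that is exactly
$k$-sparse, reproduces all $m$ measurements exactly, and vanishes on the support
of $x$. Degree four succeeds with order $k^2\log p$ measurements, so the bound is
sharp, logarithm included. The same threshold holds for complex phase retrieval
and for certifying restricted isometries. The proof samples an honest probability
distribution and does not use graph matrices.
\end{abstract}

\section{Introduction}

Many imaging devices record the energy of a linear measurement and lose its sign
or phase. When the unknown $x\in\R^p$ has only $k$ nonzero entries, this leads to
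the \emph{sparse phase retrieval} model
\begin{equation}\label{eq:model}
y_j=(a_j'x)^2+\epsilon_j,\qquad j=1,\dots,m,
\end{equation}
where $\epsilon_j$ is noise. Throughout, the $a_j$ are independent
$\mathcal N(0,I_p)$ vectors. They form the rows of a matrix $A$.

If computation is free, order $k\log p$ measurements suffice for accurate
estimation \cite{LM}. Cai, Li and Ma \cite{CLM} showed that a fast algorithm,
thresholded Wirtinger flow, attains the optimal rate of convergence once
$m\gtrsim k^2\log(mp)$. They asked whether every efficient method needs a
condition of this kind. Fewer measurements suffice for signals with a few dominant
entries \cite{WR}, but the quadratic dependence has persisted for general signals.

Three kinds of evidence support a barrier. First, specific convex programs fail.
Li and Voroninski \cite{LV} proved that minimizing a combination of the trace and
the entrywise $\ell_1$ norm needs order $k^2/\log^2p$ measurements for flat
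signals, and Oymak et al.\ \cite{OJFEH} treated other combinations of norms.
Second, there are lower bounds for statistical queries \cite{WYW} and for
low-degree polynomials \cite{AV}, the latter also without noise. Third, Lou,
Bresler and Pananjady \cite{LBP}, building on Brennan and Bresler \cite{BB},
derived the barrier from a variant of the planted clique conjecture, in a regime
of low signal-to-noise ratio.

These results leave open whether a stronger convex relaxation could do better on
accurate data. The natural candidates form the sum-of-squares (SoS) hierarchy
\cite{Las,Par}, a sequence of increasingly tight semidefinite programs. Lower bounds
for it are known for planted clique \cite{MPW,BHKKMP}, sparse principal component
analysis \cite{MW,PR}, planted affine planes \cite{GJJPR} and non-Gaussian
component analysis \cite{DKPP}. To our knowledge none was known for sparse phase
retrieval beyond the basic semidefinite level. Noiseless data are the hardest case
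for a lower bound, since a spurious solution must satisfy $m\gg k$ equations
exactly.

We show that every fixed level of the hierarchy needs order $k^2\log p$ noiseless
measurements, for all sparsities from $\log p$ up to a power of $p$ that depends on
the level. No complexity assumption is made, and the result holds for every signal.
It follows that no relaxation of fixed degree can improve the sample size condition
of \cite{CLM} in general, even by an unbounded fraction of the logarithm.

We use the following notation. The $l$th column of $A$ is $A_l\in\R^m$, and
$\gamma$ is the standard Gaussian measure on $\R^m$. We write $[n]=\{1,\dots,n\}$,
$\xi_I=(\xi_i)_{i\in I}$, $w_{l_I}=\prod_{i\in I}w_{l_i}$ and
$s^\beta=\prod_{j\in\beta}s_j$. The symmetric difference of sets is $\triangle$,
and $X\succeq Y$ means that $X-Y$ is positive semidefinite. Constants hidden in
$O(\cdot)$ are absolute.

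Section~\ref{sec:method} describes the relaxation and the construction that defeats
it. Section~\ref{sec:theory} states the results, and Section~\ref{sec:disc}
discusses their scope. The main proof is in Section~\ref{sec:proof}, with supporting
lemmas in the appendix.

\section{Methodology}\label{sec:method}

\subsection{The sum-of-squares relaxation}

We scale so that $\|x\|_2=1$, and we give the method the noiseless intensities. A
$k$-sparse signal and the indicator of its support solve the following system in
$z,w\in\R^p$:
\begin{equation}\label{eq:system}
(a_j'z)^2=(a_j'x)^2\ \ (j\in[m]),\quad
w_l^2=w_l,\ \ w_lz_l=z_l\ \ (l\in[p]),\quad
\sum_lw_l=k,\quad \|z\|_2^2=1 .
\end{equation}
A \emph{pseudo-expectation of degree $2d$} is a linear functional $\pE$ on
polynomials of degree at most $2d$ such that $\pE1=1$, and $\pE F^2\ge0$ whenever
$\deg F\le d$. It \emph{satisfies} an equation $H=0$ if $\pE[HF]=0$ whenever
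$\deg H+\deg F\le2d$. The SoS relaxation of degree $2d$ looks for a
pseudo-expectation satisfying \eqref{eq:system}. This is a semidefinite program of
size $p^{O(d)}$. The signal is then estimated from the matrix $\pE zz'$.

\subsection{A surrogate model}\label{sec:surrogate}

Fix $v\in\R^m$; eventually $v=Ax$. We would like $k$ columns of $A$, outside the
support of $x$, whose sum is $\sqrt k\,(s_jv_j)_{j\le m}$ for some signs $s_j$.
Such columns do not exist when $m>k$. They would exist if we could choose the
columns freely, so we first build a model in which we can.

Put $n=2k$, $g=\lfloor k/(d+1)\rfloor$ and $g_0=k-dg$. The \emph{surrogate model}
is generated as follows.
\begin{enumerate}
\item Partition $[n]$ uniformly at random into pools $U_0,\dots,U_d$, with
$|U_0|=2g_0$ and $|U_t|=2g$ for $t\ge1$. Let $G_t$ be a uniformly random half of
$U_t$, and let $G=\bigcup_tG_t$.
\item Draw independent uniform signs $s_1,\dots,s_m$ and independent vectors
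$Z_i\sim\gamma$. Let $\bar Z_t$ be the average of the $Z_i$ over $G_t$.
\item Set $\xi_i=Z_i-\bar Z_0+(\sqrt k/g_0)(s_jv_j)_{j\le m}$ for $i\in G_0$. Set
$\xi_i=\sqrt{g/(g-1)}\,(Z_i-\bar Z_t)$ for $i\in G_t$, $t\ge1$.
\end{enumerate}
Let $\psi(\xi)=(1,\xi)\in\R^{m+1}$, with coordinates $\psi_0,\dots,\psi_m$. Put
$\zeta_0=k$ and $\zeta_j=\sqrt k\,v_js_j$. By construction,
\begin{equation}\label{eq:surr}
\sum_{i\in G}\psi_j(\xi_i)=\zeta_j,\qquad j=0,\dots,m .
\end{equation}
For $\beta\subset[m]$ and $I\subset[n]$ with $|I|\le2d$, define the continuous
\emph{local density} $f_{\beta,I}$ by
\[
\E\big[s^\beta\mathbf 1\{I\subset G\}\,\phi(\xi_I)\big]=\int\phi\,f_{\beta,I}\,d\gamma^I
\quad\text{for all bounded }\phi .
\]

Next, assign to each $i\in[n]$ a block $B_i$ of $q$ actual columns, the blocks being
disjoint. Our first guess for the pseudo-expectation of $s^\beta w_{l_I}$, where
$l_i\in B_i$, is $q^{-|I|}f_{\beta,I}(A_{l_I})$. This choice is in the spirit of the
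planted clique moments of \cite{FK,MPW} and of pseudo-calibration \cite{BHKKMP}. It
is only approximately positive, and it satisfies the equations only approximately.

Three ideas make it exact. Quadratic inequalities of the surrogate model survive,
up to a tiny error, when $\gamma$ is replaced by the actual columns one block at a
time. The independent groups $G_1,\dots,G_d$ give strict positivity on a complement
of the equations. Finally, the equations can be restored by a correction that is
small in every entry.

\section{Theory}\label{sec:theory}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d,k\ge2$, put
$\kappa=d^{-C}$, and suppose that
\[
\log p\le k\le p^{\kappa},\qquad m\le\kappa\,k^2\log p .
\]
Let $x$ be any unit vector with at most $p/2$ nonzero entries. With probability at
least $1-1/k$, there is a pseudo-expectation of degree $2d$ that satisfies
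\eqref{eq:system}, and also satisfies $z=w/\sqrt k$ and $w_l=0$ for every $l$ in the
support of $x$. In particular, $\pE\ip zx^2=0$.
\end{theorem}

The spurious solution reproduces the noiseless intensities. It therefore fits data
from \eqref{eq:model} exactly as well as $x$ does, for every noise distribution and
every loss. It is also flat and nonnegative, so adding those constraints to
\eqref{eq:system} does not remove it.

Minimizing a sparsity penalty fails as well. Apply the theorem to a flat signal with
$2k$ nonzero entries. The spurious solution has half the support size of $x$. The
matrix $\pE zz'$ has trace one, and its entrywise $\ell_1$ norm is at most $k$ by
\eqref{eq:l1} below, whereas that of $xx'$ is $2k$. In this range of $k$, the lower
bound of \cite{LV} thus extends to all fixed levels, with $k^2\log p$ in place of
$k^2/\log^2p$. The degree may also grow: it can be any $d$ with
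$d^C\le\min\{k^2\log p/m,\ \log p/\log k\}$.

The threshold cannot be raised. The following bound is the usual thresholding
argument, written as an SoS proof.

\begin{proposition}\label{prop:upper}
Let $x$ be a unit vector and $m\ge\log p$. With probability at least $1-1/p$, every
pseudo-expectation of degree four satisfying \eqref{eq:system} has
$\pE\ip zx^2\ge1-O(k\sqrt{\log p/m})$.
\end{proposition}

Theorem~\ref{thm:main} follows from a statement about arbitrary right-hand sides.

\begin{theorem}\label{thm:general}
There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$,
$k\ge2$ and $\log p\le k\le p^{d^{-25}}$. Fix $v\in\R^m$ with
\begin{equation}\label{eq:v}
\sum_{j=1}^m(1+v_j^4)\le d^{-25}k^2\log p,\qquad \max_jv_j^2\le\sqrt k .
\end{equation}
Let $A$ be a standard Gaussian matrix with $m$ rows and between $p/2$ and $p$
columns. With probability at least $1-p^{-1/2}$, there is a pseudo-expectation of
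degree $2d$ in $(w,s)$ satisfying
\[
w_l^2=w_l,\qquad s_j^2=1,\qquad \sum_lw_l=k,\qquad a_j'w=\sqrt k\,v_js_j
\qquad\text{for all }l,j .
\]
\end{theorem}

\begin{corollary}\label{cor}
For a suitable $C$, and $d,k,m,p$ as in Theorem~\ref{thm:main}, each of the following
holds with probability at least $1-1/k$.
\begin{enumerate}
\item[(a)] The conclusion of Theorem~\ref{thm:main} holds for complex Gaussian $a_j$
and complex $x$, with measurements $|a_j^*x|^2$.
\item[(b)] If the intensities in \eqref{eq:system} are replaced by $\chi^2_1$
variables, independent of each other and of $A$, the relaxation remains feasible.
\item[(c)] The relaxation cannot refute that $Az=0$ for some $k$-sparse unit vector
$z$. So it certifies no restricted isometry constant of order $k$ below one.
\end{enumerate}
\end{corollary}

Part (c) shows that, up to a factor depending on $d$, the hierarchy does no better
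than the coherence bound. That bound certifies restricted isometry when
$m\gtrsim k^2\log p$. Earlier evidence for this bottleneck came from planted clique
\cite{WBP} and from low-degree polynomials \cite{DKWB}.

\section{Discussion}\label{sec:disc}

For every fixed degree $2d\ge4$ and $\log p\le k\le p^{d^{-C}}$, we have shown that
the SoS relaxation of sparse phase retrieval has sample complexity of order
$k^2\log p$. This answers the question of \cite{CLM} for that class of algorithms.

The result has two limits. First, the power of $p$ depends on the degree. If
$k=p^b$ with $b$ fixed, only $d\le b^{-1/C}$ is covered. The lower bounds of
\cite{BHKKMP,PR} for other problems allow larger planted sets and higher degrees.
We expect the barrier here to persist up to $k=p^{1/2-o(1)}$, but we do not prove
this. Second, SoS does not capture all efficient algorithms. Lattice reduction can
exploit exact data when the signal is discrete or $m>p$ \cite{GKZ,AHSS}, although
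it tolerates very little noise.

The sampling step, Lemma~\ref{lem:sample}, uses nothing about phase retrieval. For
$d=1$ it resembles the approximation of integral operators by random matrices
\cite{KG}. It may apply to other sparse planted problems, because it turns
positivity under a true distribution into positivity of a moment matrix.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

Take $d_0$ large, and put
\[
K=p^{1/d^4},\qquad \tau=10d^5,\qquad q=\lfloor p/(4k)\rfloor .
\]
The hypotheses give $k\ge\log p\ge d^{25}/2$. We use the following consequences
freely:
\[
d,\tau,n,m,\log p\le k^3,\quad K\ge k^{100},\quad g\ge\frac k{2d},\quad
q\ge p^{3/4},\quad K^\tau=p^{10d},\quad K^{O(d^2)}\le p^{1/100}.
\]
Set $w_l=0$ outside the blocks $B_1,\dots,B_n$. Let $\nu_i$ be the uniform
distribution on the columns in $B_i$, and let $\nu^I=\bigotimes_{i\in I}\nu_i$.

An \emph{index} is a pair $\alpha=(\beta,I)$ with $\beta\subset[m]$ and
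$I\subset[n]$. Its \emph{level} is $|I|$ and its \emph{degree} is $|\beta|+|I|$.
There are at most $N:=K^d$ indices of degree at most $2d$. An \emph{array} is a family
$F=(F_\alpha)$, where $F_\alpha$ is a function of $\xi_I$. Given probability measures
$\mu=(\mu_i)_{i\le n}$ on $\R^m$, put $\|F\|^2=\sum_\alpha\int F_\alpha^2\,d\mu^I$.
A \emph{local form} is an expression
\[
Q_\mu(F)=\sum_{\alpha,\alpha'}\int Q_{\alpha\alpha'}(\xi_{I\cup I'})\,
F_\alpha(\xi_I)F_{\alpha'}(\xi_{I'})\,d\mu^{I\cup I'},
\]
with kernels $Q_{\alpha\alpha'}=Q_{\alpha'\alpha}$, where $\alpha$ and
$\alpha'=(\beta',I')$ range over some set of indices of degree at most $d$. We write
$Q_\gamma$ when every $\mu_i$ equals $\gamma$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:crude}
|Q_\mu(F)|\le N\Lambda\|F\|^2\quad\text{if all kernels are bounded by }\Lambda .
\end{equation}

Let $M$ be the local form with kernels $f_{\beta\triangle\beta',I\cup I'}$. For
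bounded $F$,
\begin{equation}\label{eq:M}
M_\gamma(F)=\E\Phi^2\ge0,\qquad
\Phi=\sum_\alpha s^\beta\,\mathbf 1\{I\subset G\}\,F_\alpha(\xi_I).
\end{equation}
Call a function of at most $2d$ vectors \emph{regular} if its $L^\tau(\gamma)$ norm
is at most $K^2$, and it is $\exp(K^5)$-Lipschitz on the cube where all coordinates
lie in $[-K,K]$.

\begin{lemma}\label{lem:density}
Every $f_{\beta,I}$ with $|I|\le2d$ satisfies $\|f_{\beta,I}\|_{L^\tau(\gamma)}\le K$,
and is $\exp(K^4)$-Lipschitz on that cube.
\end{lemma}

\begin{proof}
Since $|f_{\beta,I}|\le f_{\emptyset,I}$, the norm bound need only be proved for
$\beta=\emptyset$. By convexity, we may condition on pools and groups with
$I\subset G$. The $m$ coordinates of the vectors are then independent, and so are
different groups. Fix a coordinate $j$, and consider $r\le2d$ members of one group.

In $G_0$, rotate so that one axis is the normalized sum. Along that axis the law is
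that of $\mu s_j+\sqrt{1+\delta}\,Z$, where $Z\sim\mathcal N(0,1)$,
$\mu^2=rkv_j^2/g_0^2$ and $\delta=-r/g_0$. The other axes are independent and
standard. In any other group, the same rotation gives independent centered Gaussians
with variances $1+\delta$, where $\delta$ is $1/(g-1)$ or $-(r-1)/(g-1)$.

So coordinate $j$ contributes at most $2d$ factors, each with
$\mu^2+|\delta|\le\theta_j:=8d^3(1+v_j^2)/k$. By \eqref{eq:v}, $\tau\theta_j\le1/2$.
Lemma~\ref{lem:hermite} and \eqref{eq:v} give
\[
\log\|f_{\emptyset,I}\|_\tau\le2d\,\tau^2\sum_j\theta_j^2
=O\Big(\frac{d^{17}}{k^2}\Big)\sum_j(1+v_j^4)\le d^{-4}\log p=\log K .
\]

Given also the signs, $\xi_I$ is Gaussian in dimension at most $2dm$. Its mean has
norm at most $K$, and its covariance has eigenvalues in $[1/2,2]$. On the cube, its
density relative to $\gamma^I$ is at most $\exp(K^3)$, and the gradient of the
logarithm of this density has norm at most $K^3$. The function $f_{\beta,I}$ is a
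signed average of such densities, which gives the Lipschitz bound.
\end{proof}

The next lemma supplies strict positivity. For an array $T$ of level $r$, define the
local form
\[
\Off_\mu(T)=\sum_\beta\sum_{|J|=r-1}\ \sum_{\substack{i,i'\notin J\\ i\ne i'}}
\int\ip{\psi(\xi_i)}{\psi(\xi_{i'})}\,T_{\beta,J\cup i}\,T_{\beta,J\cup i'}\,
d\mu^{J\cup\{i,i'\}} .
\]
It is zero when $r=0$.

\begin{lemma}\label{lem:margin}
For each $0\le r\le d$ there are $\lambda_r\in[K^{-d},1]$ and $\lambda_r'\in[0,1]$
with the following property. If $F$ is a bounded array of degree at most $d$ with
levels at most $r$, and $T$ is its part of level $r$, then
\[
M_\gamma(F)-\lambda_r\|T\|^2+\lambda_r'\Off_\gamma(T)\ge0 .
\]
\end{lemma}

\begin{proof}
For $r=0$ we have $M_\gamma(F)=\|T\|^2$. Let $r\ge1$, and condition on the pools.
The data $(G_t,\xi_{G_t})$, $t=1,\dots,d$, are then independent of each other and of
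$(s,G_0,\xi_{G_0})$. Let $\E_t$ integrate out the data of pool $t$.

The Efron--Stein operator $\prod_{t=1}^r(1-\E_t)$ is an orthogonal projection. It
annihilates every term of $\Phi$ in \eqref{eq:M}, except those in which $I$ is a
\emph{transversal}, that is, has one element in each of $U_1,\dots,U_r$. The $s^\beta$
are orthonormal and independent of the data of these pools. Therefore
\begin{equation}\label{eq:ES}
\E[\Phi^2\mid\text{pools}]\ge\sum_\beta\ip{T_\beta}{\mathcal C^{\otimes r}T_\beta}.
\end{equation}
Here $T_\beta$ is restricted to transversals, and is viewed as an element of
$\bigotimes_{t\le r}\bigoplus_{i\in U_t}L^2(\gamma)$. The operator $\mathcal C$ is
defined by
$\ip\phi{\mathcal C\phi}=\operatorname{Var}\sum_{i\in U_t}\mathbf 1\{i\in G_t\}\phi_i(\xi_i)$.

Each $i\in U_t$ lies in $G_t$ with probability $1/2$, and each pair with probability
$\pi=(g-1)/(4g-2)\le1/4$. Two vectors of $G_t$ are standard Gaussian with correlation
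$\varrho=-1/(g-1)$. Let $\mathbf J$ be the all-ones matrix of order $2g$. By Mehler's
formula, $\mathcal C$ acts on Hermite polynomials of degree $h$ as
\[
\tfrac12\Id+\pi\varrho^h(\mathbf J-\Id)-\tfrac14\mathbf 1\{h=0\}\mathbf J .
\]
On vectors with zero sum the eigenvalue is $\frac12-\pi\varrho^h\ge\frac14$. On the
all-ones vector it is $0$ for $h=0,1$, and $\frac12+\frac{g-1}2\varrho^h\ge\frac14$
for $h\ge2$. Hence $\mathcal C\succeq\frac14(\Id-P)$, where $P$ projects onto the
families $(\phi,\dots,\phi)$ with $\phi$ affine. Writing $P_t$ for $P$ acting on the
$t$th factor, we obtain
\[
\mathcal C^{\otimes r}\succeq4^{-r}(\Id-P)^{\otimes r}\succeq4^{-r}\Big(\Id-\sum_tP_t\Big).
\]
The $\psi_j$ are orthonormal under $\gamma$, so Bessel's inequality gives
\[
\ip\phi{P\phi}=\frac1{2g}\Big\|\sum_i\int\psi\phi_i\,d\gamma\Big\|^2
\le\frac1{2g}\Big(\|\phi\|^2+\sum_{i\ne i'}
\Big\langle\int\psi\phi_i\,d\gamma,\int\psi\phi_{i'}\,d\gamma\Big\rangle\Big).
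\]

Now average \eqref{eq:ES} over the pools. A given $r$-set is a transversal with
probability $\omega=r!\,(2g)^r/(n(n-1)\cdots(n-r+1))$. Given $J,i,i'$ as in the
definition of $\Off$, both $J\cup i$ and $J\cup i'$ are transversals with probability
$\omega(2g-1)/(n-r)$. Thus
\[
M_\gamma(F)\ge4^{-r}\omega\Big[\Big(1-\frac r{2g}\Big)\|T\|^2
-\frac{2g-1}{2g(n-r)}\Off_\gamma(T)\Big].
\]
Since $\omega\ge(g/k)^r\ge(2d)^{-d}$, the lemma follows.
\end{proof}

We now pass from $\gamma$ to the actual columns.

\begin{lemma}\label{lem:sample}
Let $Q$ be a local form with regular kernels, and suppose that $Q_\gamma(F)\ge0$ for
all bounded $F$. With probability at least $1-1/p$, we have
$Q_\nu(F)\ge-p^{-1/9}\|F\|^2$ for all $F$.
\end{lemma}

\begin{proof}
\emph{Step 1: discretization.} Cut $[-K,K]^m$ into cubes of diameter at most
$\exp(-K^6)$, and add the complement as one more cell. We can do this so that the set
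$\Omega$ of cells has $|\Omega|\le\exp(K^7)$. Replace each kernel by its
$\gamma$-averages over products of cells. The new form is nonnegative on arrays over
$(\Omega,\gamma)$, and $L^\tau$ norms do not increase.

With probability at least $1-p^{-2}$, the columns lie in distinct cubes. Arrays on the
columns are then arrays on the occupied cells. By the Lipschitz bound, the kernels
change by at most $1/p$ at the columns. By \eqref{eq:crude}, $Q_\nu$ changes by at most
$(N/p)\|F\|^2$. From now on we work on $\Omega$.

\emph{Step 2: truncation.} Let $\Lambda=K^3$ and
$e_{\alpha\alpha'}=Q_{\alpha\alpha'}\mathbf 1\{|Q_{\alpha\alpha'}|>\Lambda\}$. By
Markov's inequality,
\[
\gamma^{I\cup I'}(e_{\alpha\alpha'}\ne0)\le p^{-10d},\qquad
\int e_{\alpha\alpha'}^2\,d\gamma^{I\cup I'}\le K^6p^{-10d}.
\]
Let $\chi_\alpha(\xi_I)$ be the indicator of the following event: for every $\alpha'$,
the integral of $e_{\alpha\alpha'}^2$ over the variables outside $I\cap I'$ is at most
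$p^{-2}$. Then $\gamma^I(\chi_\alpha=0)\le NK^6p^{2-10d}$.

Let $Q'$ have kernels $\chi_\alpha\chi_{\alpha'}(Q_{\alpha\alpha'}-e_{\alpha\alpha'})$.
These are bounded by $\Lambda$. Applying Cauchy--Schwarz with $\xi_{I\cap I'}$ fixed,
and then in $\xi_{I\cap I'}$, gives
\[
\Big|\int e_{\alpha\alpha'}\,\chi_\alpha F_\alpha\,\chi_{\alpha'}F_{\alpha'}\,
d\gamma^{I\cup I'}\Big|\le p^{-1}\|F_\alpha\|\|F_{\alpha'}\| .
\]
Since $Q_\gamma(\chi F)\ge0$, we get $Q'_\gamma(F)\ge-(N/p)\|F\|^2$. There are at most
$N^2p^{2d}$ choices of $\alpha,\alpha'$ and of columns from the blocks in $I\cup I'$.
By a union bound, $Q'_\nu=Q_\nu$ with probability at least $1-p^{-2}$.

\emph{Step 3: replacement.} Let $\mu^{(i)}=(\nu_1,\dots,\nu_i,\gamma,\dots,\gamma)$,
$\delta=p^{-1/8}$ and $\eta_i=N/p+i\delta$. We show inductively that
\begin{equation}\label{eq:ind}
Q'_{\mu^{(i)}}(F)+\eta_i\|F\|^2\ge0\quad\text{for all }F,
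\end{equation}
each step failing with probability at most $p^{-3}$. Step 2 is the case $i=0$.

Condition on the blocks before $i$, and assume \eqref{eq:ind} for $i-1$. Split $F$ into
the components $F_0$ with $i\notin I$ and the components $F_1$ with $i\in I$. Regard
$F_1$ as a function $F_1(\xi)$ of $\xi_i=\xi\in\Omega$. The Hilbert spaces containing
$F_0$ and $F_1(\xi)$ do not depend on the measure $\sigma$ in position $i$. For every
$\sigma$, the form equals
\[
\ip{F_0}{WF_0}+\int\big[2\ip{F_1(\xi)}{R_\xi F_0}+\ip{F_1(\xi)}{S_\xi F_1(\xi)}\big]\,d\sigma(\xi).
\]
The operators $W,R_\xi,S_\xi$ depend neither on $\sigma$ nor on block $i$, and
$\|R_\xi\|\le N\Lambda$.

Every cell has positive $\gamma$-measure. Testing \eqref{eq:ind} for $i-1$ on arrays
supported on one cell therefore gives $S_\xi+\eta_i\Id\succeq\delta\Id$. Put
\[
X_\xi=R_\xi^*(S_\xi+\eta_i\Id)^{-1}R_\xi,\qquad
0\preceq X_\xi\preceq\frac{(N\Lambda)^2}{\delta}\Id .
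\]
Add $\eta_i\|F\|^2$ to the form and minimize over $F_1$. The result is the quadratic
form in $F_0$ of the Schur complement
\[
W+\eta_i\Id-\int X_\xi\,d\sigma(\xi).
\]
For $\sigma=\gamma$ this operator is $\succeq\delta\Id$, by the inductive hypothesis.
So \eqref{eq:ind} holds as soon as $\int X_\xi\,d(\nu_i-\gamma)\preceq\delta\Id$.

This is an average of $q$ independent centered matrices, of dimension at most
$N|\Omega|^d\le\exp(K^8)$. By Lemma~\ref{lem:tropp}, the failure probability is at most
\[
\exp\Big(K^8-\frac{q\delta^4}{8(N\Lambda)^4}\Big)\le p^{-3},
\]
because $q\delta^4\ge p^{1/4}$. Finally, $\eta_n+N/p\le p^{-1/9}$.
\end{proof}

From now on, all arrays, norms and inner products refer to $\nu$. Let $\cP$ be the real
commutative algebra generated by the $w_l$ and $s_j$, subject to $w_l^2=w_l$, $s_j^2=1$,
and $w_lw_{l'}=0$ for distinct $l,l'$ in the same block. Identify an array with the element
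\[
F=\sum_{\beta,I}\sum_{l_I}F_{\beta,I}(A_{l_I})\,s^\beta w_{l_I}\in\cP ,
\]
and let $\cP_r$ consist of the elements of degree at most $r$. The remaining equations are
$L_j=0$, where
\[
L_j=\sum_l\psi_j(A_l)w_l-\zeta_j,\qquad j=0,\dots,m .
\]
Multiplication by $L_j$ is the operator $D_j^*+N_j$, where
\[
(D_j^*F)_{\beta,I}=\sum_{i\in I}\psi_j(\xi_i)F_{\beta,I\setminus i},\qquad
(D_jF)_{\beta,I}=\sum_{i\notin I}\int\psi_j(\xi_i)F_{\beta,I\cup i}\,d\nu_i ,
\]
and $N_j$ multiplies the terms with a given $I$ by $\sum_{i\in I}\psi_j(\xi_i)-\zeta_j$.
The operator $N_j$ is self-adjoint, preserves the level, and changes $\beta$ by at most
one element. Its adjoint partner $D_j$ lowers the level by one. The operators $D_j+N_j$
commute, being adjoints of multiplications. Separating levels, we see that the $D_j$
commute, the $N_j$ commute, and
\begin{equation}\label{eq:comm}
D_{j'}N_j-D_jN_{j'}=N_jD_{j'}-N_{j'}D_j .
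\end{equation}

Let $f$ be the array of local densities of degree at most $2d$, evaluated at the columns.
Write $\|\cdot\|_\infty$ for the largest absolute value of an entry.

\begin{lemma}\label{lem:events}
With probability at least $1-p^{-3/5}$, the following hold.
\begin{enumerate}
\item[(i)] $\frac12\Id\preceq\int\psi\psi'\,d\nu_i\preceq2\Id$ for all $i$, and
$\|\psi(A_l)\|_2^2\le K$ for all $l$.
\item[(ii)] $\|f\|_\infty\le K^2$.
\item[(iii)] For all $j$, every entry of $(D_j+N_j)f$ of degree at most $2d-1$ has absolute
value at most $K^3q^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E\|\int\psi\psi'\,d\nu_i-\Id\|_F^2\le2(m+1)^2/q$. So (i) follows from Markov's
inequality and Gaussian tails. Part (ii) follows from Lemma~\ref{lem:density}, Markov's
inequality and a union bound.

For (iii), multiply \eqref{eq:surr} by $s^\beta\mathbf 1\{I\subset G\}\phi(\xi_I)$ and take
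expectations. This shows that $(D_j+N_j)f$ would vanish almost surely if $D_j$ used $\gamma$
in place of $\nu_i$. Hence an entry equals
\[
\sum_{i\notin I}\int\psi_j(\xi_i)\,f_{\beta,I\cup i}(A_{l_I},\xi_i)\,d(\nu_i-\gamma)(\xi_i).
\]
Apply the Marcinkiewicz--Zygmund inequality conditionally on $A_{l_I}$, and then H\"older's
inequality. The $L^{\tau/2}$ norm of the entry is $O(n\tau Kq^{-1/2})\le K^2q^{-1/2}$. So the
entry exceeds the stated bound with probability at most $K^{-\tau/2}=p^{-5d}$. There are at
most $p^{3d}$ entries.
\end{proof}

The next lemma solves the linear system needed for the correction. Its first half is a
Bochner-type argument for a Koszul complex.

\begin{lemma}\label{lem:koszul}
Assume Lemma~\ref{lem:events}(i). Fix $\beta$ and $1\le r\le2d$. Let $h=(h_0,\dots,h_m)$ be
arrays of level $r-1$ that are \emph{closed}, meaning that $D_jh_{j'}=D_{j'}h_j$ for all
$j,j'$. Then there is an array $u$ of level $r$ with $D_ju=h_j$ for all $j$, and
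$\|u\|_\infty\le K^{O(d)}\max_j\|h_j\|_\infty$.
\end{lemma}

\begin{proof}
We drop $\beta$, view $h_I$ as $\R^{m+1}$-valued, and first prove an $L^2$ bound. Expand
\[
\Big\|\sum_jD_j^*h_j\Big\|^2=\sum_{|I|=r}\int\Big(\sum_{i\in I}
\ip{\psi(\xi_i)}{h_{I\setminus i}}\Big)^2d\nu^I .
\]
By (i), the diagonal terms total at least $\frac12(n-r+1)\|h\|^2$. For $|J|=r-2$ and
$i\notin J$, define the matrix $H_{J,i}=\int\psi(\xi_i)h_{J\cup i}'\,d\nu_i$. The
off-diagonal terms total
\[
\sum_J\int\sum_{i\ne i'}\operatorname{tr}(H_{J,i}H_{J,i'})\,d\nu^J .
\]
Closedness says that $\sum_iH_{J,i}$ is symmetric, so its square has nonnegative trace. The
off-diagonal terms are therefore at least
$-\sum_{J,i}\int\|H_{J,i}\|_F^2\,d\nu^J\ge-2(r-1)\|h\|^2$, again by (i). Altogether
$\|\sum_jD_j^*h_j\|\ge\|h\|$ for closed $h$.

The map $u\mapsto(D_ju)_j$ takes values in the closed families, and we have just bounded its
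adjoint from below on that space. So it has a linear right inverse there, of norm at most
one. The same argument applies after deleting a set $J$ of fewer than $r$ blocks and lowering
the level by $|J|$.

We turn to the uniform bound. Let $\Pi_i$ be the orthogonal projection of $L^2(\nu_i)$ onto
the span of $\psi_0,\dots,\psi_m$. By (i), $\|\Pi_i\phi\|_\infty\le K\|\phi\|_2$, and this
bound tensorizes. For $J\subset[n]$, define
\[
h^J_I=\prod_{i\in J}(\Id-\Pi_i)\prod_{i\in I\setminus J}\Pi_i\,h_I\quad\text{if }J\subset I,
\qquad h^J_I=0\quad\text{otherwise}.
\]
Then $h=\sum_Jh^J$. The map $h\mapsto h^J$ commutes with each $D_j$, because
$\int\psi_j(\Id-\Pi_i)\phi\,d\nu_i=0$. So each $h^J$ is closed.

Freeze $\xi_J$, and apply the right inverse on the remaining blocks to $h^J(\xi_J,\cdot)$.
Then apply $\Pi_i$ in every remaining variable, which preserves the equations. Call the result
$u^J$. By linearity, $\Pi_iu^J=0$ for $i\in J$, so the blocks in $J$ contribute nothing to
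$D_ju^J$. Hence $D_ju^J=h_j^J$. Moreover,
\[
\|u^J\|_\infty\le K^r\max_{\xi_J}\|h^J(\xi_J,\cdot)\|
\le K^r\sqrt{(m+1)n^r}\,(2K)^r\max_j\|h_j\|_\infty .
\]
Take $u=\sum_Ju^J$. Each entry receives at most $2^r$ terms.
\end{proof}

\begin{lemma}\label{lem:exact}
On the event of Lemma~\ref{lem:events}, there is a linear functional $\pE$ on $\cP_{2d}$ such
that $\pE1=1$ and $\pE[L_jF]=0$ for all $j$ and all $F\in\cP_{2d-1}$. It has the form
$\pE F=\ip\rho F$ with $\|\rho-f\|_\infty\le p^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\rho^{(r)}$ and $f^{(r)}$ denote the parts of level $r$. Since
$\pE[L_jF]=\ip{(D_j+N_j)\rho}F$, we need
\begin{equation}\label{eq:level}
D_j\rho^{(r)}+N_j\rho^{(r-1)}=0\quad\text{on all indices with }|\beta|\le2d-r,
\qquad1\le r\le2d .
\end{equation}
Put $\rho^{(0)}=f^{(0)}$, which gives $\pE1=1$. Suppose that the levels below $r$ have been
constructed, and let $h_j=D_jf^{(r)}+N_j\rho^{(r-1)}$.

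For $r=1$ this family is trivially closed. For $r\ge2$, use \eqref{eq:comm} and then
\eqref{eq:level} for $r-1$. On indices with $|\beta|\le2d-r$ we get
\[
D_{j'}h_j-D_jh_{j'}=(N_jD_{j'}-N_{j'}D_j)\rho^{(r-1)}
=-(N_jN_{j'}-N_{j'}N_j)\rho^{(r-2)}=0 .
\]
Apply Lemma~\ref{lem:koszul} for each such $\beta$, and set $\rho^{(r)}=f^{(r)}-u$. Then
\eqref{eq:level} holds.

The operator $N_j$ increases $\|\cdot\|_\infty$ by a factor of at most $K$. By
Lemma~\ref{lem:events}(iii),
\[
\|\rho^{(r)}-f^{(r)}\|_\infty\le K^{O(d)}\big(K^3q^{-1/2}+K\|\rho^{(r-1)}-f^{(r-1)}\|_\infty\big).
\]
After $2d$ steps the error is at most $K^{O(d^2)}q^{-1/2}\le p^{-1/4}$.
\end{proof}

It remains to show that this functional is nonnegative on squares.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The form $M$ and the $d+1$ forms in Lemma~\ref{lem:margin} have regular kernels. This follows
from Lemma~\ref{lem:density} and from
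$\|\ip{\psi(\xi)}{\psi(\xi')}\|_\tau\le1+\tau\sqrt m$. Apply Lemma~\ref{lem:sample} to all of
them, and intersect with the event of Lemma~\ref{lem:events}. The total failure probability is
at most $p^{-1/2}$.

On $\cP_d$, the map $F\mapsto\pE F^2$ is the local form with kernels
$\rho_{\beta\triangle\beta',I\cup I'}$. By \eqref{eq:crude}, it differs from $M_\nu(F)$ by at
most $Np^{-1/4}\|F\|^2$. Put $\eta=p^{-1/10}$. Then
\[
[F]^2:=\pE F^2+\eta\|F\|^2
\]
is a nonnegative quadratic form on $\cP_d$. So $[\,\cdot\,]$ is a seminorm. By
Lemma~\ref{lem:events}(ii) and \eqref{eq:crude}, $[F]\le K^d\|F\|$.

Call $F$ \emph{harmonic} if $D_jF=0$ for all $j$. Let $F=T_0+\dots+T_d\in\cP_d$ be harmonic,
with $T_r$ of level $r$. Each $T_r$ is harmonic too. For fixed $\beta$ and $J$, the vectors
$b_i=\int\psi(\xi_i)(T_r)_{\beta,J\cup i}\,d\nu_i$, $i\notin J$, therefore sum to zero. Hence
$\sum_{i\ne i'}\ip{b_i}{b_{i'}}\le0$, and $\Off_\nu(T_r)\le0$. The sampled version of
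Lemma~\ref{lem:margin} now gives
\[
K^{-d/2}\|T_r\|\le[T_0+\dots+T_r]\le[F]+K^d\sum_{t>r}\|T_t\| .
\]
Downward induction on $r$ yields $\|F\|\le K^{O(d^2)}[F]$. Thus $\eta\|F\|^2\le[F]^2$, which
says that $\pE F^2\ge0$.

Finally, let $F\in\cP_d$ be arbitrary. For each $\beta$, its part of the highest level $r$
splits orthogonally into a harmonic array and an array $\sum_jD_j^*u_j$. The $u_j$ have level
$r-1$ and the same $\beta$, so they lie in $\cP_{d-1}$. Subtracting $\sum_jL_ju_j$ makes level
$r$ harmonic. It changes otherwise only level $r-1$, and stays within $\cP_d$. Continuing
downward, we obtain a harmonic $F_*\in\cP_d$ with $F-F_*\in\sum_jL_j\cP_{d-1}$. Then
$F^2-F_*^2\in\sum_jL_j\cP_{2d-1}$, and so $\pE F^2=\pE F_*^2\ge0$.

Composing $\pE$ with the quotient map onto $\cP$ gives the required pseudo-expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
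Let $d'=\max(d,d_0)$, and choose $C$ so that $d^C\ge10(d')^{25}$ for all $d\ge2$. The vector
$v=Ax$ is standard Gaussian and is independent of the columns outside the support of $x$. Put
$m_0=\kappa k^2\log p$. Since $k\le p^\kappa$, we have $m_0\ge k^2\log2$.

By Chebyshev's inequality, $\sum_j(1+v_j^4)\le10m_0$ except with probability $3/m_0$. Also,
$\max_jv_j^2\le\sqrt k$ except with probability $2k^3e^{-\sqrt k/2}$. Apply
Theorem~\ref{thm:general}, with $d'$ in place of $d$, to the columns outside the support. The
total failure probability is at most $1/k$.

Set $w_l=0$ on the support and $z=w/\sqrt k$. In $\cP$ we have
\[
(a_j'z)^2-v_j^2=k^{-1}L_j(L_j+2\zeta_j),\qquad \|z\|_2^2-1=k^{-1}L_0,
\]
so \eqref{eq:system} is satisfied.

For part (a) of the corollary, scale the real and imaginary parts of $a_j$ to be standard, and
treat them as $2m$ real rows. Let $v$ list the real and imaginary parts of the $a_j^*x$, and
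double $C$. Matching each of these numbers up to sign matches $|a_j^*x|^2$. For (b), take $v$
Gaussian and independent of $A$. For (c), take $v=0$.
\end{proof}

\appendix
\section{Preliminaries and supporting lemmas}

\begin{lemma}[Matrix Hoeffding inequality, {\cite[Theorem 1.3]{Tropp}}]\label{lem:tropp}
Let $Y_1,\dots,Y_q$ be independent centered symmetric matrices of dimension $D$, with
$\|Y_l\|\le b$. The largest eigenvalue of $q^{-1}\sum_lY_l$ exceeds $\delta$ with probability at
most $D\exp(-q\delta^2/(8b^2))$.
\end{lemma}

\begin{lemma}\label{lem:hermite}
Let $s$ be a uniform sign and let $Z\sim\mathcal N(0,1)$ be independent of it. Let $h$ be the
density of $X=\mu s+\sqrt{1+\delta}\,Z$ relative to $\mathcal N(0,1)$. If $\tau\ge2$,
$\mu^2+|\delta|\le\theta$ and $\tau\theta\le1/2$, then $\|h\|_\tau\le\exp(\tau^2\theta^2)$.
\end{lemma}

\begin{proof}
Expand $h=\sum_tc_tH_t$ in monic Hermite polynomials. Then
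\[
\sum_tc_t\lambda^t=\E e^{\lambda X-\lambda^2/2}=\cosh(\lambda\mu)\,e^{\delta\lambda^2/2}.
\]
The odd coefficients vanish. Comparison with $e^{\theta\lambda^2/2}$ gives
$|c_{2t}|\le(\theta/2)^t/t!$, and so $(2t)!\,c_{2t}^2\le\theta^{2t}$. Nelson's hypercontractive
inequality \cite[Chapter 5]{Jan} states that $\|h\|_\tau^2\le\sum_t(\tau-1)^t\,t!\,c_t^2$. The
right side is at most $(1-\tau^2\theta^2)^{-1}\le\exp(2\tau^2\theta^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The equations in \eqref{eq:system} and positivity on squares give
\begin{equation}\label{eq:l1}
\sum_{l,l'}|\pE z_lz_{l'}|=\sum_{l,l'}\big|\pE[(z_lw_{l'})(z_{l'}w_l)]\big|
\le\sum_{l,l'}\pE[z_l^2w_{l'}^2]=k .
\end{equation}
Let $Z\sim\mathcal N(0,1)$, $\phi(t)=\mathbf 1\{|t|>1\}-\mathbb P(|Z|>1)$ and
$c=\E[\phi(Z)Z^2]>0$. The matrix $Y=m^{-1}\sum_j\phi(a_j'x)a_ja_j'$ has mean $c\,xx'$. By
Bernstein's inequality, with probability at least $1-1/p$, every entry of $Y$ and the number
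$x'Yx$ are within $\delta=O(\sqrt{\log p/m})$ of their means. The measurement equations give
$\pE[z'Yz]=x'Yx$. With \eqref{eq:l1}, we conclude that
$c-\delta\le c\,\pE\ip zx^2+k\delta$.
\end{proof}

\end{document}
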